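\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fourier coefficients and linear functional equations]{Fourier coefficients of $q$-series that satisfy one linear functional equation}
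\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our main theorem is as follows. Let $f_1,\dots,f_r$ be $q$-series that converge on the upper half-plane and have \emph{rational} coefficients with \emph{bounded denominators}. Suppose that $\sum_i R_i(\tau)f_i(\gamma_i\tau)=0$, where the $R_i$ are nonzero rational functions and no two of the matrices $\gamma_i\in\GL_2^+(\QQ)$ have proportional bottom rows. Then each $f_i$ is a finite sum of weakly holomorphic quasimodular forms on a congruence subgroup. We also show that the analogous statement for quadratic equations is false.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Write $\Gamma=\SL_2(\ZZ)$, let $\HH$ be the upper half-plane, and put $q=e^{2\pi i\tau}$. A \emph{vector-valued modular form} of integral weight $k$ for a representation $\rho:\Gamma\to\GL_n(\CC)$ will mean a holomorphic map $F:\HH\to\CC^n$ with
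\begin{equation}\label{vvmf}
F|_k\gamma=\rho(\gamma)F\qquad(\gamma\in\Gamma).
\end{equation}
A \emph{$q$-series} will mean a left-finite series
\[
f(\tau)=\sum_{n\geq n_0}a_nq^{n/N}
\]
that converges on $\HH$, where $N$ is a positive integer. When the $a_n$ are rational, let $\den_n(f)$ be the least common denominator of the $a_m$ with $m\leq n$. We say that $f$ has \emph{small denominators} if $\log\den_n(f)=o(n)$. Bounded denominators are certainly small. In the opposite case $\limsup n^{-1}\log\den_n(f)>0$, and we say that the denominators \emph{grow exponentially}.

\medskip
Mason conjectured that a vector-valued modular form whose components are $q$-series with bounded denominators consists of modular forms on a congruence subgroup. In dimension $2$ he proved this with finitely many exceptions \cite{M}, and Franc and Mason \cite{FM} removed the exceptions by means of hypergeometric series. For dimension $3$ see \cite{Ma} and \cite{FM3}. Calegari, Dimitrov and Tang \cite{CDT} then proved the unbounded denominators conjecture for subgroups of finite index in $\Gamma$, and Mason's conjecture in every dimension. Their Theorem 7.3.3 needs the arithmetic hypothesis for only one component, provided that $\rho(T)$ is diagonalizable, where $T\tau=\tau+1$. At the end of their paper they ask whether only quasimodular forms can arise when this proviso is dropped. For noncongruence subgroups of finite index, Guo \cite{G} has recently shown that the denominators grow exponentially, at an explicit rate.

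\medskip
All of this work starts from a finite-dimensional representation of $\Gamma$, and hence from a linear differential equation in the modular invariant $j$. We show that this hypothesis can be discarded. The system (\ref{vvmf}) may be replaced by a \emph{single} linear functional equation, with any number of terms, with a different $q$-series in each term, and with rational functions of $\tau$ as coefficients.

\medskip
We need some notation. As usual $E_2,E_4,E_6$ are the Eisenstein series with constant term $1$, $\Delta=\eta^{24}$ and $j=E_4^3/\Delta$.
\begin{enumerate}
\item[---] $\cA_N$ is the ring of $q$-series in $q^{1/N}$ with rational coefficients and small denominators, $\cA=\bigcup_N\cA_N$, and $\cA_\CC$ is the $\CC$-span of $\cA$.
\item[---] $\cQ$ is the $\CC$-algebra generated by $E_2$ and the weakly holomorphic modular forms of integral weight on congruence subgroups. Its elements are the finite sums of weakly holomorphic quasimodular forms on congruence subgroups.
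\item[---] Matrices $\gamma_1,\dots,\gamma_r\in\GL_2^+(\QQ)$ are \emph{separated} if the cusps $\gamma_i^{-1}\infty$ are distinct, that is, if no two bottom rows are proportional.
\end{enumerate}
The cusp forms of weight at least $2$ on $\Gamma(N)$ have a basis with integer coefficients \cite[Theorem 3.52]{Sh}. So $\cQ$ is spanned by $q$-series with integer coefficients. In particular $\cQ\subseteq\cA_\CC$, and an element of $\cQ$ with rational coefficients has bounded denominators.

\medskip
Our results are these.

\begin{thm}\label{thm1}
Let $\gamma_1,\dots,\gamma_r\in\GL_2^+(\QQ)$ be separated, let $R_1,\dots,R_r\in\CC(\tau)$ be nonzero, and let $f_1,\dots,f_r\in\cA_\CC$. If
\[
R_1(\tau)f_1(\gamma_1\tau)+\dots+R_r(\tau)f_r(\gamma_r\tau)
\]
is a rational function of $\tau$, then every $f_i$ lies in $\cQ$.
\end{thm}

\begin{thm}\label{thm2}
Let $f$ be a $q$-series with rational coefficients. Suppose that $f(\gamma_1\tau),\dots,f(\gamma_r\tau)$ are linearly dependent over $\CC(\tau)$ for some separated $\gamma_1,\dots,\gamma_r$. Then precisely one of two things happens:
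\begin{enumerate}
\item the denominators of $f$ grow exponentially;
\item $f\in\cQ$.
\end{enumerate}
The hypothesis holds if $f$ is a component of a vector-valued modular form of any dimension. If that form has weight $k$ and $\rho(T)$ is diagonalizable, then in the second case $f$ is a weakly holomorphic modular form of weight $k$ on a congruence subgroup.
\end{thm}

The $\Gamma$-translates of an element of $\cQ$ span a finite-dimensional space over $\CC(\tau)$. So a $q$-series with integer coefficients shows one of two extreme behaviors. Either it lies in $\cQ$, or its translates by separated matrices satisfy no linear relation at all. It is natural to hope that in the second case they are even \emph{algebraically} independent, at least if $f$ is not algebraic over $\cQ$. This is false.

\begin{thm}\label{thm3}
Let
\[
f(\tau)=\prod_{n\geq1}\frac{1-3q^n+q^{2n}}{(1-q^n)^2}\in\ZZ[[q]],
\]
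and put $W_{c,d}=(c\tau+d)f(\gamma\tau)$ for $\gamma\in\Gamma$ with bottom row $(c,d)$. Then
\begin{equation}\label{quad}
W_{0,1}^3W_{2,1}+W_{1,1}^3W_{1,-1}=W_{1,0}^3W_{1,2},
\end{equation}
but $f$ is transcendental over $\CC(E_2,E_4,E_6)$, and hence over $\cQ$.
\end{thm}

The six matrices in (\ref{quad}) are separated, and each term is a polynomial in $\tau$ times a translate of $f^3$ times a translate of $f$. Thus Theorem \ref{thm1} fails as soon as each term may contain two $q$-series.

\begin{rmk}
Theorem \ref{thm1} applies to three-term equations, and to Knopp's modular integrals \cite{K}, for which $\tau^{-k}f(-1/\tau)-f(\tau)$ is a rational function. In neither situation is a finite-dimensional representation available in general. The special case of Theorem \ref{thm2} in which $f$ is a component of a vector-valued modular form answers the question from \cite{CDT} recalled above.
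\end{rmk}

Theorem \ref{thm1} will follow from a more precise statement, which allows several series at each cusp and therefore also covers equations that involve derivatives. Write $\CC(\tau)\cA$ and $\CC(\tau)\cQ$ for the spans of $\cA$ and $\cQ$ over $\CC(\tau)$.

\begin{thm}\label{thm4}
If $\gamma_1,\dots,\gamma_r\in\GL_2^+(\QQ)$ are separated and $F_1,\dots,F_r\in\CC(\tau)\cA$ satisfy $\sum_iF_i\circ\gamma_i=0$, then every $F_i$ lies in $\CC(\tau)\cQ$.
\end{thm}

The idea is this. A series of small height that vanishes to a high order $n$ has absolute value close to $|q|^n$ on most of $\HH$. Translates of such series by separated matrices have different sizes, so they cannot add up to zero (Section \ref{S2}). Siegel's lemma gives one differential operator in $j$ that makes all terms of the equation vanish to high order, and this operator must therefore annihilate each term (Section \ref{S3}). It remains to classify the solutions of such operators that have small denominators (Section \ref{S4}).

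\medskip
The use of Siegel's lemma to set integrality against analytic continuation comes from the algebraization method of the Chudnovskys and Andr\'e \cite{A}, as developed in \cite{CDT}. In particular, Proposition \ref{rank} is modeled on the holonomy bound of \cite{CDT}. We also use the main theorem of \cite{CDT}, for subgroups of finite index, and do not reprove it.

\section{Series that vanish to high order}\label{S2}

Fix $N$ and put $z=q^{1/N}$, so that $\log|z|=-2\pi\im\tau/N$. In this Section series, polynomials and orders of vanishing depend on an index $\nu\to\infty$, which is usually omitted. The integers $s$ and $\delta$ and the matrices $\gamma_i$ are fixed.

For $g=\sum_{t\geq0}a_tz^t\in\cA_N$ put
\[
\hgt_t(g)=\log\max\{\den_t(g),|a_0|,\dots,|a_t|\}.
\]
Let $n=n_\nu\to\infty$. We call $g=g_\nu$ \emph{tame at scale $n$} if
\[
g\in z^n\QQ[[z]]\qquad\text{and}\qquad\sup_{t\geq n}\frac{\hgt_t(g)}{t}\longrightarrow0 .
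\]

\begin{lem}\label{block}
Let $n=n_1<\dots<n_s$ with $n_s/n\to1$, and let $h_l=z^{n_l}+\cdots$ be tame at scale $n_l$ for $1\leq l\leq s$. Let $p_1,\dots,p_s\in\CC[\tau]$ have degree at most $\delta$, and suppose that the largest absolute value among all their coefficients is $1$. Then $H=\sum_lp_lh_l$ satisfies
\[
n^{-1}\log|H|\longrightarrow\log|z|\qquad\text{in }L^1_{\mathrm{loc}}(\HH).
\]
\end{lem}

\begin{proof}
The function $u=n^{-1}\log|z^{-n}H|$ is subharmonic on $\HH$. There is $\varepsilon=\varepsilon_\nu\to0$ such that the coefficient of $z^t$ in each $h_l$ is at most $e^{\varepsilon t}$ in absolute value. Hence $|z^{-n}h_l|\leq e^{\varepsilon n}/(1-e^\varepsilon|z|)$ wherever $e^\varepsilon|z|<1$, and
\begin{equation}\label{upper}
\limsup_\nu\ \sup_Ku\leq0\qquad\text{for every compact }K\subset\HH .
\end{equation}

For a lower bound write $H=\sum_{k=0}^\delta\tau^kH_k$ with $H_k=\sum_l\lambda_{kl}h_l$, and choose $k$ with $\max_l|\lambda_{kl}|=1$. The coefficients of $z^{n_1},\dots,z^{n_s}$ in $H_k$ are obtained from the $\lambda_{kl}$ by a unitriangular $s\times s$ matrix with entries bounded by $e^{o(n)}$. The same bound holds for the inverse matrix, so one of these coefficients is at least $e^{-o(n)}$ in absolute value. As $n_l-n=o(n)$, Cauchy's estimate gives a point $\tau'\in i+[0,N]$ at which $|z^{-n}H_k|\geq e^{-o(n)}$. The functions $z^{-n}H_0,\dots,z^{-n}H_\delta$ have period $N$. Their values at $\tau'$ are therefore recovered from the values of $z^{-n}H$ at $\tau'+Nt$ $(0\leq t\leq\delta)$ by an inverse Vandermonde matrix, whose entries are bounded independently of $\nu$. Thus
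\begin{equation}\label{lower}
\liminf_\nu\ \sup_{K_0}u\geq0,\qquad K_0=i+[0,(\delta+1)N].
\end{equation}

We now use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}. A sequence of such functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u_\infty$. Along that subsequence, $\limsup\sup_Ku\leq\sup_Ku_\infty$ for compact $K$. By (\ref{lower}), the second alternative holds for every subsequence of ours. Any limit $u_\infty$ is at most $0$ by (\ref{upper}), and takes the value $0$ on $K_0$ by (\ref{lower}). The maximum principle gives $u_\infty=0$.
\end{proof}

\begin{prop}\label{indep}
Let $\gamma_1,\dots,\gamma_r\in\Gamma$ be separated, let $g_1,\dots,g_s$ be tame at scale $n$, and put
\[
\mathcal{W}=\Big\{\sum_lp_lg_l:\ p_l\in\CC[\tau],\ \deg p_l\leq\delta\Big\}.
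\]
For all large $\nu$, the only solution of $\sum_iw_i\circ\gamma_i=0$ with $w_i\in\mathcal{W}$ is $w_1=\dots=w_r=0$.
\end{prop}

\begin{proof}
Suppose that there is a nonzero solution for infinitely many $\nu$. We pass to subsequences freely.

We first put the $g_l$ in echelon form. Discard those that are zero. Choose one of least order $n_1\geq n$, divide it by its leading coefficient to get $h_1$, and subtract multiples of $h_1$ from the others to remove their terms in $z^{n_1}$. The rational numbers used here have numerators and denominators bounded by $e^{o(n_1)}$, so all the resulting series are tame at scale $n_1$. Repeat this with the remaining series. We obtain a basis $h_l=z^{n_l}+\cdots$ of the span of the $g_l$, with $n_1<n_2<\cdots$ and with $h_l$ tame at scale $n_l$.

We may assume that every ratio $n_l/n_{l'}$ has a limit in $[0,\infty]$. Put $l$ and $l'$ in the same \emph{block} if the limit is $1$. Split each $w_i$ into blocks, and drop the pieces in which all the polynomials vanish. The relation becomes
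\begin{equation}\label{blocks}
\sum_{\alpha\in A}\lambda_\alpha H_\alpha\circ\gamma_\alpha=0 .
\end{equation}
Here $A$ is a fixed nonempty set of pairs $\alpha=(i,\text{block})$, $\gamma_\alpha=\gamma_i$, $\lambda_\alpha>0$, and $H_\alpha$ is as in Lemma \ref{block}. Let $n_\alpha$ be the least order in the block. No $H_\alpha$ vanishes identically, so $|A|\geq2$.

Fix a closed disc $B\subset\HH$. At each point of $B$, the largest term of (\ref{blocks}) is at most $|A|$ times the second largest in absolute value. So there are fixed $\alpha\neq\beta$, and sets $B_\nu\subseteq B$ of area at least a fixed $\mu>0$, on which the terms $\alpha$ and $\beta$ are nonzero and agree in absolute value up to a factor $|A|$. Put $n^*=\max(n_\alpha,n_\beta)$ and
\[
\varphi_\nu=\frac{1}{n^*}\big(\log|H_\alpha\circ\gamma_\alpha|-\log|H_\beta\circ\gamma_\beta|\big).
\]
Then $|\varphi_\nu-c_\nu|\leq(\log|A|)/n^*$ on $B_\nu$, for some constant $c_\nu$. By Lemma \ref{block}, $\varphi_\nu$ converges in $L^1(B)$ to
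\[
\varphi(\tau)=-\frac{2\pi}{N}\big(a\im\gamma_\alpha\tau-b\im\gamma_\beta\tau\big),\qquad(a,b)=\lim\frac{(n_\alpha,n_\beta)}{n^*}.
\]
It follows that the $c_\nu$ are bounded, and we may assume that $c_\nu\to c$. For every $\varepsilon>0$, the subset of $B$ where $|\varphi-c|\leq\varepsilon$ then has area at least $\mu$. So $\varphi=c$ on a set of positive area. Being real analytic, $\varphi$ is constant on $\HH$.

This is impossible. We may assume $a=1$. If $\gamma_\alpha=\gamma_\beta$, then the two blocks differ, so $b\neq1$ and $\varphi$ is not constant. If $\gamma_\alpha\neq\gamma_\beta$, take $\tau=\gamma_\alpha^{-1}(iy)$ with $y\to\infty$. Separation gives $\im\gamma_\beta\tau\to0$, so $\varphi(\tau)\to-\infty$.
\end{proof}

\section{From a functional equation to a differential equation}\label{S3}

Let $\theta=q\frac{d}{dq}$ and
\[
\partial=\frac{E_4E_6}{\Delta}\,\theta=-j(j-1728)\frac{d}{dj}.
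\]
The operators in $\ZZ[j][\partial]$ preserve $\cA_N$, and those in $\CC[j][\partial]$ commute with $f\mapsto f\circ\gamma$ for $\gamma\in\Gamma$. Call a holomorphic function on $\HH$ \emph{holonomic} if a nonzero element of $\CC[j][\partial]$ annihilates it. The holonomic functions form a $\Gamma$-stable $\CC$-algebra.

The basic examples are $\omega=\eta^2$ and $\tau\omega$. Put $\vartheta=\omega^{-2}\theta$, so that $\partial=j^{1/3}(j-1728)^{1/2}\vartheta$. From $\theta\omega=E_2\omega/12$ and $\theta E_2=(E_2^2-E_4)/12$ we get
\begin{equation}\label{derivs}
\vartheta\omega=\frac{E_2}{12\omega},\qquad\vartheta(\tau\omega)=\frac{\tau E_2}{12\omega}+\frac{1}{2\pi i\omega},
\end{equation}
and we find that $\omega$ and $\tau\omega$ both solve
\begin{equation}\label{PF}
\vartheta^2y=-\frac{j^{1/3}}{144}\,y .
\end{equation}
Written in terms of $\partial$, this equation has coefficients algebraic over $\CC(j)$. So $\omega$ and $\tau\omega$ are holonomic.

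We use Siegel's lemma in the following form. A system of at most $m/2$ homogeneous linear equations in $m$ unknowns, with integer coefficients bounded by $B\geq1$, has a nonzero integer solution bounded by $mB$.

\begin{prop}\label{ode}
Let $\gamma_1,\dots,\gamma_r\in\Gamma$ be separated, and let $G_1,\dots,G_r\in\cA_\CC[\tau]$ satisfy $\sum_iG_i\circ\gamma_i=0$. Then there is a nonzero $M\in\ZZ[j][\partial]$ with $MG_i=0$ for all $i$.
\end{prop}

\begin{proof}
Put $L=2\pi i\tau$, so that $\theta L=1$. Choose $N$, $\delta$ and finitely many $f_l\in\cA_N$ such that each $G_i$ is a $\CC$-linear combination of the $L^kf_l$ with $0\leq k\leq\delta$. For $b\geq0$ write
\[
\partial^b(L^kf_l)=\sum_{k'=0}^{k}L^{k'}f_{b,\alpha},\qquad\alpha=(k,k',l),\quad f_{b,\alpha}\in\cA_N .
\]
The number $s$ of triples $\alpha$ does not depend on $b$. For integers $x_{ab}$ $(0\leq a<D,\ 0\leq b<m)$ put
\[
M=\sum_{a,b}x_{ab}j^a\partial^b,\qquad g_\alpha=\sum_{a,b}x_{ab}j^af_{b,\alpha}.
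\]
Each $MG_i$ is a combination of the $s$ series $g_\alpha$ with coefficients in $\CC[\tau]$ of degree at most $\delta$. Moreover $\sum_i(MG_i)\circ\gamma_i=0$. By Proposition \ref{indep}, it is enough to find a sequence of nonzero operators $M$ for which all the $g_\alpha$ are tame at a common scale.

For $\nu>N$ take $m=4s\nu$ and $n=\nu D$. Choose radii $r_\nu<1$ tending to $1$ so slowly that
\[
J_\nu=\max_{|z|=r_\nu}\log^+|j|=o(\nu).
\]
Then choose $D=D_\nu$ so large that the finitely many series $f_{b,\alpha}$ with $b<m$ have these properties:
\begin{enumerate}
\item[(a)] they have poles of order at most $D$ at $z=0$;
\item[(b)] they are bounded by $e^D$ on $|z|=r_\nu$;
\item[(c)] $\sum_{b,\alpha}\log\den_{2t}(f_{b,\alpha})\leq t/\nu$ for all $t\geq n$.
\end{enumerate}

Let $t\geq n$, and consider the coefficients up to $z^t$ of all the series $j^af_{b,\alpha}$. We have $j^a\in z^{-ND}\ZZ[[z]]$ and $ND\leq t$, so by (c) these coefficients have a common denominator at most $e^{t/\nu}$. By (b) and Cauchy's estimate, their absolute values are at most
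\[
\exp\big(D(J_\nu+1)+t\log(1/r_\nu)\big).
\]
As $D\leq t/\nu$, both bounds are at most $e^{\varepsilon_\nu t}$, where $\varepsilon_\nu\to0$ is independent of $t$.

By (a), the requirement that every $g_\alpha$ lie in $z^n\QQ[[z]]$ consists of at most $s(n+ND+D)\leq2sn$ linear equations. There are $mD=4sn$ unknowns. Siegel's lemma gives a nonzero solution with $|x_{ab}|\leq4sn\,e^{2\varepsilon_\nu n}$. By the bounds in the previous paragraph, the resulting $g_\alpha$ are tame at scale $n$.
\end{proof}

\begin{cor}\label{coeffs}
In Proposition \ref{ode}, suppose that the $G_i$ have degree at most $\delta$ in $\tau$. Then each $G_i$ is a $\CC[\tau]$-linear combination of series $f\in\cA$ for which $\Delta^\delta f$ is holonomic.
\end{cor}

\begin{proof}
Write $G_i=\sum_lc_lG^{(l)}$, where the $c_l\in\CC$ are linearly independent over $\QQ$ and the $G^{(l)}\in\cA_N[L]$ have degree at most $\delta$. Each $MG^{(l)}$ lies in $\cA_N[L]$. Comparing coefficients of $L^kz^t$ in $MG_i=0$ gives $MG^{(l)}=0$.

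Let $G=\sum_kL^kf_k$ be one of the $G^{(l)}$. The $f_k$ have period $N$, so Lagrange interpolation gives
\[
f_k(\tau)=\sum_{t=0}^\delta p_{kt}(\tau)\,G(\tau+Nt)
\]
with polynomials $p_{kt}$ of degree at most $\delta$. The functions $G(\tau+Nt)$ are holonomic, and so is $\Delta^\delta\tau^e=\omega^{12\delta-e}(\tau\omega)^e$ for $0\leq e\leq\delta$. Hence $\Delta^\delta f_k$ is holonomic.
\end{proof}

\section{Holonomic series with small denominators}\label{S4}

The goal of this Section is to show that every holonomic element of $\cA$ lies in $\cQ$. We use three published results.
\begin{enumerate}
\item[(I)] The functions $\tau,E_2,E_4,E_6$ are algebraically independent over $\CC$ (Mahler \cite{Mah}).
\item[(II)] Let $y\in\QQ[[x]]$ be a $G$-function. That is, $y$ converges near $0$, satisfies a linear differential equation over $\QQ(x)$, and its first $n$ coefficients have a common denominator $e^{O(n)}$. Then the differential operator of least order annihilating $y$ is Fuchsian with rational exponents (Chudnovsky--Chudnovsky and Katz; see \cite{A} or \cite{DGS}).
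\item[(III)] A modular form of integral weight on a subgroup of finite index in $\Gamma$, holomorphic on $\HH$ and meromorphic at the cusps, whose expansion lies in $\ZZ[[q^{1/N}]]$, is modular on a congruence subgroup (the main theorem of \cite{CDT}).
\end{enumerate}
Recall also that if $\gamma\in\Gamma$ has bottom row $(c,d)$, then
\begin{equation}\label{E2}
E_2(\gamma\tau)=X^2E_2(\tau)+\kappa cX,\qquad X=c\tau+d,\quad\kappa=6/\pi i .
\end{equation}

Let $U=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Let $V_{N,k}$ be the set of $f\in\cA_N$ such that, for each $\tau$, the function $t\mapsto f(U^{Nt}\tau)$ on $\ZZ$ is a polynomial of degree at most $k$. Then $V_{N,k}V_{N,k'}\subseteq V_{N,k+k'}$, and we have $j\in V_{N,0}$, $E_2\in V_{N,2}$ and $E_4\in V_{N,4}$.

\begin{prop}\label{rank}
Fix $N$. There is a constant $C$ such that, for all large $k$, if $f_1,\dots,f_m\in V_{N,k}$ are linearly independent over $\QQ(j)$ then $m\leq Ck^2\log k$.
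\end{prop}

\begin{proof}
The letter $C$ denotes positive constants depending only on $N$. Put $y_0=k^{-3}$, and let $D$ be an integer that is large in terms of $k$ and the $f_b$. On the line $\im\tau=y_0$ we have $|\Delta|,|E_4|^3\leq Cy_0^{-12}$. So the $mD$ functions
\[
\Delta^Dj^af_b=\Delta^{D-a}E_4^{3a}f_b\qquad(0\leq a<D,\ 1\leq b\leq m)
\]
are bounded there by $e^{CD\log k}$. Their poles at $z=0$ have order bounded independently of $D$. With $n_0=\lfloor mD/3\rfloor$, their coefficients below $z^{n_0}$ have a common denominator $e^{o(n_0)}$ as $D\to\infty$. Cauchy's estimate and Siegel's lemma give integers $x_{ab}$, not all zero and bounded by $\exp(CD\log k+Cn_0y_0)$, such that
\[
G=\Delta^Dg,\qquad g=\sum_{a,b}x_{ab}j^af_b\in V_{N,k},
\]
has order $n\geq n_0$ at $z=0$. The order is finite because the $f_b$ are independent over $\QQ(j)$. Note that $D/n\leq4/m$.

The function $u=n^{-1}\log|z^{-n}G|$ is subharmonic on $|z|<1$. By the bounds above and the maximum principle,
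\begin{equation}\label{eps}
u\leq\varepsilon\quad\text{for }\im\tau\geq y_0,\qquad\text{where }\varepsilon=C\Big(\frac{\log k}{m}+\frac1{k^3}\Big).
\end{equation}
The leading coefficient of $G$ is a nonzero rational number with denominator $e^{o(n)}$, so $u\geq-\varepsilon$ at $z=0$. Put $v=\varepsilon-u$. The sub-mean value inequality gives
\begin{equation}\label{mean}
v(x+iy)\geq0,\qquad\int_{-N}^0v(x+iy)\,dx\leq2N\varepsilon\qquad(y\geq y_0).
\end{equation}

Next we find a region on which $v$ is large. Put $K=Nk$, and let $B$ be the square $10K\leq\re w\leq11K$, $K\leq\im w\leq2K$. For $w\in B$ and integers $10k\leq t\leq11k$, let $\tau=-1/w$ and $\tau_t=U^{Nt}\tau=-1/(w-Nt)$. Since $|\re(w-Nt)|\leq K$,
\[
\frac1{125K}\leq\im\tau\leq\frac1{50K},\qquad\frac2{5K}\leq\im\tau_t\leq\frac1K .
\]
For large $k$ all these points lie above the line $\im\tau=y_0$. Interpolation at the $k+1$ values of $t$ gives $|g(\tau)|\leq c_k\max_t|g(\tau_t)|$, with $c_k$ depending only on $k$. As $(\im\tau)^6|\Delta(\tau)|$ is $\Gamma$-invariant, we also have $|\Delta(\tau)|\leq125^6|\Delta(\tau_t)|$. Applying (\ref{eps}) at the $\tau_t$, we obtain
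\[
u(\tau)\leq\varepsilon+\frac Cm-\frac{2\pi}{NK}\Big(\frac25-\frac1{50}\Big),\qquad\text{so}\qquad v(\tau)\geq\frac2{NK}-\frac Cm .
\]

The points $\tau=-1/w$ fill a region of area $\int_B|w|^{-4}\geq(125K)^{-2}$. It lies in the rectangle $-N\leq x\leq0$, $y_0\leq y\leq1/(50K)$. Integrating $v$ over the rectangle and using (\ref{mean}), we find
\[
\frac2{NK}-\frac Cm\leq(125K)^2\,\frac{2N\varepsilon}{50K}.
\]
Thus $1/k\leq C(k\log k)/m+C/k^2$, which gives the result for large $k$.
\end{proof}

\begin{lem}\label{alg}
A holonomic $f\in\cA$ is algebraic over $\QQ(j,E_2,E_4)$.
\end{lem}

\begin{proof}
Split $f$ according to the classes of its exponents modulo $1$. The pieces lie in $\cA$, and they are holonomic because they are linear combinations of the $f\circ T^t$. So we may assume that $f=q^\alpha\phi(q)\neq0$ with $\alpha\in\QQ$ and $\phi\in\QQ[[q]]$.

Put $x=1/j$. Then $q=x\psi(x)$, where $\psi\in1+x\ZZ[[x]]$ converges near $0$. Thus $f=x^\alpha y(x)$ with $y=\psi^\alpha\phi(x\psi)$. If $e$ is the denominator of $\alpha$ then $e^{2n}\binom\alpha n\in\ZZ$, so the first $n$ coefficients of $y$ have a common denominator $e^{O(n)}$. The series $y$ satisfies a linear differential equation over $\CC(x)$, hence over $\QQ(x)$. By (II), the operator $M$ of least order over $\CC(j)$ that annihilates $f$ has at worst a regular singularity at $x=0$, with rational exponents.

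The holomorphic solutions of $M$ on $\HH$ form a finite-dimensional $\Gamma$-module, on which $T$ acts by the local monodromy at $x=0$. So the eigenvalues of $T$ are roots of unity. The same holds for $U$, which is conjugate to $T^{-1}$. A power of $U$ is therefore unipotent on this module, and $f\in V_{N,k}$ for some $N$ and $k$.

The monomials $f^aE_2^bE_4^c$ with $0\leq a,b,c\leq h$ lie in $V_{N,(k+6)h}$. If the Lemma were false, they would be linearly independent over $\QQ(j)$, by (I). Proposition \ref{rank} would give $h^3=O(h^2\log h)$ as $h\to\infty$, which is absurd.
\end{proof}

\begin{prop}\label{holo}
A holonomic $f\in\cA$ lies in $\cQ$.
\end{prop}

\begin{proof}
Let $M\neq0$ annihilate $f$. Choose $\tau_0\in\HH$ such that $j(\tau_0)\neq0,1728$ and $M$ is nonsingular at $j(\tau_0)$. Let $\Omega$ be the field of convergent Puiseux series in $\tau-\tau_0$. It is an algebraically closed differential field with constants $\CC$. It contains the meromorphic functions on $\HH$ and a full set of solutions of $M$. Let $\FF$ be the algebraic closure of $\CC(j)$ in $\Omega$. By (I), the functions $\tau,\omega,E_2$ are algebraically independent over $\FF$.

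\medskip
\emph{Step 1: the shape of $f$.} By (\ref{derivs}), $K=\FF(\tau,\omega,E_2)$ is a Picard--Vessiot field for (\ref{PF}) over $\FF$. The Wronskian of $\omega$ and $\tau\omega$ with respect to $\vartheta$ is $1/2\pi i$. So the Picard--Vessiot ring is contained in $\FF[\tau,\omega^{\pm1},E_2]$, and the differential Galois group is contained in $\SL_2(\CC)$. The group has dimension $3$, so it equals $\SL_2(\CC)$.

Let $K''\subset\Omega$ be the Picard--Vessiot extension of $\FF$ generated by $K$ and the solutions of $M$. Let $K'$ be generated over $K$ by the conjugates of $f$ under $\Gal(K''/\FF)$. These conjugates span a finite-dimensional space, and by Lemma \ref{alg} they are algebraic over $K$. So $K'/K$ is finite. As $K'$ is Galois stable, it is a Picard--Vessiot extension of $\FF$. The group $\Gal(K'/\FF)$ is connected, because $\FF$ is algebraically closed, and it maps onto $\SL_2(\CC)$ with finite kernel. Since $\SL_2(\CC)$ is simply connected, $K'=K$.

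An element of a Picard--Vessiot field that satisfies a linear differential equation over the base lies in the Picard--Vessiot ring \cite[Corollary 1.38]{PS}. Hence $f\in\FF[\tau,\omega^{\pm1},E_2]$. By Lemma \ref{alg} the variable $\tau$ does not occur, so there is a finite expansion
\begin{equation}\label{shape}
f=\sum_{w\in\ZZ,\ b\geq0}a_{w,b}\,\omega^wE_2^b,\qquad a_{w,b}\in\FF .
\end{equation}

\medskip
\emph{Step 2: rationality.} The field automorphisms of $\FF$ over $\QQ(j)$ act on $\FF(\omega,E_2)$, fixing $\omega$ and $E_2$. By Lemma \ref{alg}, $f$ has a finite orbit. So does each $a_{w,b}$, and hence all of them lie in a finite Galois extension $\FF_0$ of $\QQ(j)$. An automorphism of $\FF_0(\omega,E_2)$ over $\QQ(j,\omega,E_2)$ that fixes $f$ must fix each $a_{w,b}$. Therefore $a_{w,b}\in\QQ(j,\omega,E_2,f)$. In particular, for suitable $N$, each $a_{w,b}$ is a quotient of elements of $\cA_N$. It is thus meromorphic on $\HH$ and has an expansion in $\QQ((z))$.

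\medskip
\emph{Step 3: the congruence property.} Choose a nonzero $P\in\ZZ[j]$ such that $\phi=Pa_{w,b}$ is integral over $\ZZ[j]$. Then $\phi$ is holomorphic on $\HH$. It has finitely many $\Gamma$-translates, each bounded by a power of $|j|$ near $i\infty$. So $\phi$ is a weakly holomorphic modular function on a subgroup of finite index.

Fix a prime $p$ and $r\in p^{\QQ}$ with $r<1$. Let $\mathcal{O}_r$ be the ring of left-finite series $\sum c_nz^n$ over $\CC_p$ with $|c_n|_pr^n\to0$. It is a localization of a one-variable Tate algebra, so it is integrally closed. It contains $\cA_N$, by the definition of small denominators. Hence $\phi\in\mathcal{O}_r$. The norm $|\sum c_nz^n|_r=\max|c_n|_pr^n$ is multiplicative, and $|j|_r=r^{-N}$. The monic equation for $\phi$ over $\ZZ[j]$ therefore gives $|\phi|_r\leq r^{-e}$, with $e$ independent of $r$. Letting $r\to1$, we see that $\phi$ has $p$-integral coefficients.

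This holds for all $p$, so $\phi\in\ZZ((z))$. Apply (III) to the product of $\phi$ with a large power of $\Delta$. It shows that $a_{w,b}$ is a meromorphic modular function on a congruence subgroup.

\medskip
\emph{Step 4: absence of poles.} Let $\Gamma'\subseteq\Gamma(12)$ be a principal congruence subgroup fixing all the $a_{w,b}$. For $\gamma\in\Gamma'$, in the notation of (\ref{E2}),
\[
f\circ\gamma=\sum a_{w,b}\,(X\omega)^w(X^2E_2+\kappa cX)^b .
\]
Suppose that the largest order of a pole of the $a_{w,b}$ at some $\tau_1\in\HH$ is $\mu\geq1$. Let $a^*_{w,b}$ be the coefficient of $(\tau-\tau_1)^{-\mu}$ in $a_{w,b}$. As $f\circ\gamma$ is holomorphic, the nonzero Laurent polynomial $\sum a^*_{w,b}Y^wZ^b$ vanishes at
\[
(Y,Z)=\big(X\omega(\tau_1),\ X^2E_2(\tau_1)+\kappa cX\big),\qquad X=c\tau_1+d .
\]
The bottom rows $(c,d)$ of $\Gamma'$ are Zariski dense in $\CC^2$. As $(c,d)$ runs over $\CC^2$, the points $(Y,Z)$ cover $\CC^\times\times\CC$. This is a contradiction. So the $a_{w,b}$ are holomorphic on $\HH$, and (\ref{shape}) shows that $f\in\cQ$.
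\end{proof}

\section{Linear equations and vector-valued modular forms}\label{S5}

We now prove Theorems \ref{thm4}, \ref{thm1} and \ref{thm2}, after two observations.

First, $\cA_\CC$ and $\cQ$ are stable under $\tau\mapsto a\tau+b$ for rational $a>0$ and $b$. For $\cA_\CC$, split a series into finitely many subseries, on each of which translation by $b$ acts as a scalar. For $\cQ$, the assertion is standard for modular forms, and $aE_2(a\tau+b)-E_2(\tau)$ is a modular form of weight $2$ on a congruence subgroup.

Second, rational functions $R_l$ that are linearly independent over $\CC$ remain so over the holomorphic functions of period $N$. Indeed, if $\sum_lR_l\phi_l=0$ and $\tau$ is fixed, then the rational function $\sum_l\phi_l(\tau)R_l$ vanishes at almost all points of $\tau+N\ZZ$. In particular
\begin{equation}\label{meet}
\cA_\CC\cap\CC(\tau)\cQ=\cQ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm4}]
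Write $\gamma_i=\beta_i\gamma_i'$ with $\gamma_i'\in\Gamma$ and $\beta_i$ upper triangular. The $\gamma_i'$ are separated. By the first observation we may replace $F_i$ by $F_i\circ\beta_i$, and so assume that $\gamma_i\in\Gamma$.

Write $F_i(\gamma_i\tau)=\sum_lR_{il}(\tau)f_{il}(\gamma_i\tau)$ with $R_{il}\in\CC(\tau)$ and $f_{il}\in\cA$. Choose a nonzero $P\in\CC[\tau]$ and an integer $e\geq0$ such that every $PR_{il}$ is a polynomial of degree at most $12e$. Put $G_i=\big((P\Delta^e)\circ\gamma_i^{-1}\big)F_i$, so that $\sum_iG_i\circ\gamma_i=0$. If $(c,d)$ is the bottom row of $\gamma_i^{-1}$, then
\[
G_i=\sum_l(c\tau+d)^{12e}\,(PR_{il})(\gamma_i^{-1}\tau)\,\Delta^ef_{il}\in\cA_\CC[\tau].
\]
Since $\Delta$ is a unit of $\cQ$, Corollary \ref{coeffs} and Proposition \ref{holo} give $G_i\in\cQ[\tau]$. Hence $F_i\in\CC(\tau)\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let the sum be $R\in\CC(\tau)$. Apply Theorem \ref{thm4} with $F_1=(R_1\circ\gamma_1^{-1})f_1-R\circ\gamma_1^{-1}$ and with $F_i=(R_i\circ\gamma_i^{-1})f_i$ for $i>1$. It gives $f_i\in\CC(\tau)\cQ$, and (\ref{meet}) finishes the proof.
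\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the denominators of $f$ do not grow exponentially then $f\in\cA$, and $f\in\cQ$ by Theorem \ref{thm1}. If $f\in\cQ$, its denominators are bounded. This proves the dichotomy. If $f$ is a component of a vector-valued modular form of dimension $n$ and weight $k$, then the $n+1$ functions $f|_kU^t$ $(0\leq t\leq n)$ are linearly dependent over $\CC$. The matrices $U^t$ are separated, so the hypothesis holds.

Suppose finally that $\rho(T)$ is diagonalizable and that $f\in\cQ$. Write $f$ as in (\ref{shape}), with weakly holomorphic modular functions $a_{w,b}$ on a congruence subgroup. Put $\tilde a_{w,b}(\tau)=(-i)^wa_{w,b}(-1/\tau)$. Then
\[
\phi(\tau):=\tau^{-k}f(-1/\tau)=\sum\tilde a_{w,b}\,\tau^{w-k}\omega^w(\tau^2E_2+\kappa\tau)^b
\]
is a Laurent polynomial in $\tau$ whose coefficients have a common period $N$. It is also a linear combination of the components, hence a sum of eigenfunctions of $T$. For fixed $\tau$, the function $t\mapsto\phi(\tau+Nt)$ on $\ZZ$ is thus both a rational function and a finite sum $\sum c_\lambda\lambda^t$. So it is constant. Therefore $\phi$ has period $N$, and by the second observation the coefficient of $\tau^e$ in $\phi$ vanishes for $e\neq0$.

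Now use the algebraic independence of $\omega$ and $E_2$ over the modular functions. Fix a $w$ that occurs, and let $b$ be maximal with $a_{w,b}\neq0$. The coefficient of $\omega^wE_2^b$ in $\phi$ is $\tilde a_{w,b}\tau^{w+2b-k}$, so $w+2b=k$. If $b\geq1$, the coefficient of $\omega^wE_2^{b-1}$ is $b\kappa\tilde a_{w,b}\tau^{-1}+\tilde a_{w,b-1}\tau^{-2}$, which is impossible. Hence $f=a_{k,0}\omega^k$, a form of weight $k$ on a congruence subgroup.
\end{proof}

\section{A quadratic equation}\label{S6}

Here we prove Theorem \ref{thm3}. Equation (\ref{quad}) is a case of the classical three-term identity for the Weierstrass $\sigma$-function. Up to a constant factor, the $W_{c,d}$ are values of an elliptic net in the sense of Stange \cite{St}.

Consider the normalized odd theta function
\[
\Theta(\xi,\tau)=\frac{\sin\pi\xi}{\pi}\prod_{n\geq1}\frac{1-2q^n\cos2\pi\xi+q^{2n}}{(1-q^n)^2}=e^{-\pi^2E_2(\tau)\xi^2/6}\,\sigma(\xi),
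\]
where $\sigma$ belongs to the lattice $\ZZ+\ZZ\tau$. In the notation of (\ref{E2}), it satisfies
\[
X\,\Theta(\xi/X,\gamma\tau)=e^{\pi ic\xi^2/X}\,\Theta(\xi,\tau).
\]
Define $s\in(0,1)$ by $2\cosh2\pi s=3$, and put $\xi_0=is$. Then $f(\tau)=C\,\Theta(\xi_0,\tau)$ with $C=\pi/\sin\pi\xi_0$. Taking $\xi=\xi_0X$ gives
\begin{equation}\label{net}
W_{c,d}=C\,e^{\pi i\xi_0^2c(c\tau+d)}\,\Theta\big(\xi_0(c\tau+d),\tau\big)=C\,e^{Q(c,d)}\,\sigma\big(\xi_0(c\tau+d)\big),
\end{equation}
where $Q$ is a quadratic form in $(c,d)$ depending on $\tau$.

The formula $\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2(\wp(v)-\wp(u))$ shows that the sum of $\sigma(w)^2\sigma(u+v)\sigma(u-v)$ over the cyclic permutations of $(u,v,w)$ is zero. Let $u,v,w$ be the values of $\xi_0(c\tau+d)$ at $(c,d)=(1,0),(0,1),(1,1)$. By the parallelogram law, passing from $\sigma$ to $W$ multiplies all three terms by the same factor. Since $W_{-1,0}=-W_{1,0}$, we obtain (\ref{quad}).

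\medskip
To prove transcendence, take $\tau_0=i/s$, so that $\xi_0\tau_0=-1$. As $\Theta(\xi+1,\tau)=-\Theta(\xi,\tau)$, equation (\ref{net}) gives
\[
|(c\tau_0+d)f(\gamma\tau_0)|=|C\,\Theta(d\xi_0,\tau_0)|\,e^{\pi sc^2}.
\]
The right side vanishes only if $ds^2\in\ZZ$, and there are infinitely many $d\geq1$ with $ds^2\notin\ZZ$. For each such $d$, the value $f(\gamma\tau_0)$ grows faster than any power of $c$, as $c\to\infty$ through integers prime to $d$. On the other hand, the value of $(E_2,E_4,E_6)$ at $\gamma\tau_0$ is the polynomial
\[
\Psi(c,d)=\big(X^2E_2(\tau_0)+\kappa cX,\ X^4E_4(\tau_0),\ X^6E_6(\tau_0)\big),\qquad X=c\tau_0+d .
\]

Suppose that $\sum_lP_l(E_2,E_4,E_6)f^l=0$, where the polynomials $P_l$ are not all zero and have no common factor. Comparing growth, we see that every $P_l(\Psi(c,d))$ vanishes identically in $c$ for infinitely many $d$. So $P_l\circ\Psi=0$ for all $l$. Since $E_4$ and $E_6$ have no common zero, the Zariski closure of $\Psi(\CC^2)$ is a surface in $\CC^3$. Its equation is then a common factor of the $P_l$. This contradiction proves Theorem \ref{thm3}. $\hfill\Box$

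\section{Final remarks}

Theorem \ref{thm3} shows that linearity is needed in Theorem \ref{thm1}, and simpler examples account for several other features of the statements. Separation is needed, since every $q$-series satisfies $f(\tau+N)=f(\tau)$. The sum must be finite, since the Poincar\'e series $\sum q|_4\gamma$, with one term for each cusp, is a cusp form of weight $4$ on $\Gamma$ and so vanishes. Exponential growth is the most that Theorem \ref{thm2} can assert, since modular forms with rational coefficients on noncongruence subgroups have $\log\den_n=O(n)$ by Eisenstein's theorem.

Nor is it enough for the sum in Theorem \ref{thm1} to continue analytically across part of the real line. If $f=\sum_{n\geq1}\sigma_0(n)q^n$, then $f(\tau)-\tau^{-1}f(-1/\tau)$ continues to $\CC\setminus(-\infty,0]$; see \cite{BC}. But $f\notin\cQ$, because $f(iy)\sim\log(1/y)/2\pi y$ as $y\to0$.

\medskip
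We leave two questions open. The first is whether Theorem \ref{thm1} holds for matrices in $\GL_2^+(\RR)$. Our proof uses operators in $j$ that are compatible with all the $\gamma_i$ at once, and this requires rational matrices. The second concerns the primes in the denominators. For irreducible $\rho$ of dimension $2$ with infinite image, infinitely many primes occur \cite{FM}, and the unbounded primes even have positive density \cite{FGM}. Exponential growth can be caused by a single prime, so Theorem \ref{thm2} does not extend that conclusion to higher dimensions.

\end{document}
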